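\documentclass[11pt,oneside,reqno]{amsart}

\usepackage[a4paper, total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Kato-type smoothing on non-compact symmetric spaces]{
A short proof of the Kato-type smoothing property\\
on non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the global-in-time smoothing estimate with
homogeneous weights, due to Kumar, Ruzhansky, and Zhang, for the Schr\"odinger
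equation on non-compact symmetric spaces of arbitrary rank. The estimate is
reduced to a weighted inequality for band-limited functions of one variable,
which follows from the Cauchy-Schwarz inequality. Neither the Stein-Weiss
inequality, nor kernel estimates, nor pseudo-differential operators are needed.
We recover the whole regularity range in every dimension $n\ge3$. On the
hyperbolic plane, where the estimate was stated for $-\frac12<\alpha<\frac12$,
we prove it for $0<\alpha<\frac12$ and show that it is false for $\alpha\le0$.
\end{abstract}

\keywords{Schr\"odinger equation, non-compact symmetric space, smoothing
property, restriction estimate, Nikolskii inequality}
\subjclass[2020]{22E30, 35B65, 35Q41, 43A85}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
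Solutions to the Schr\"odinger equation gain regularity once they are localized
in space and averaged in time. This \textit{smoothing property} was found in the
Euclidean setting in \cite{Sjo87,CoSa88,Veg88}, and its global-in-time form
belongs to Kato's theory of smooth operators \cite{Kat66,KaYa89}. On a manifold,
it depends on the geodesic flow at high frequencies and on the geometry at
infinity at low frequencies, see for instance \cite{Doi96,RoTa07}.

On Riemannian symmetric spaces of non-compact type, Kaizuka \cite{Kai14} obtained
global-in-time estimates with \textit{inhomogeneous} weights. Kumar, Ruzhansky,
and Zhang \cite{KRZ23} then treated \textit{homogeneous} weights, in two stages.
They first derive a resolvent estimate from Euclidean trace theorems and a
weighted bound for the modified Radon transform, based on the Weyl-H\"ormander
calculus. They then enlarge the regularity range by a Stein-Weiss inequality.
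The latter requires the Riesz kernel estimates of \cite{AnJi99}, sharp bounds for
the ground spherical function, two forms of the Kunze-Stein phenomenon, and a
decomposition into seven regions.

In this paper, we replace both stages by one lemma on the real line. Although a
symmetric space has no dilations, the restrictions of its Plancherel density to
the lines through the origin belong to a dilation-invariant class of weights.
This allows us to treat small and large balls, in every rank, with the same
inequality.

All symmetric spaces below are of non-compact type. We write $|x|$ for the
distance from $x$ to the origin and set $\langle x\rangle=(1+|x|^2)^{1/2}$. The
constants implicit in $\lesssim$ and $\asymp$ depend only on the space and on the
exponents involved. Every reference to \cite{KRZ23} concerns its version of
February 2023.

\subsection{Smoothing estimates}
The Euclidean model is the inequality
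\begin{align*}
    \big\||x|^{\alpha-1}(-\Delta_{\R^N})^{\frac{\alpha}{2}}\,
    e^{it\Delta_{\R^N}}u_0\big\|_{L^2(\R_t\times\R^N)}\,
    \lesssim\,\|u_0\|_{L^2(\R^N)},
    \qquad 1-\tfrac N2<\alpha<\tfrac12,
\end{align*}
see \cite{KaYa89} for $\alpha\ge0$ and \cite{Sug98} for the whole range. By the
Plancherel formula in time, it amounts to a weighted estimate for the restriction
of the Fourier transform to spheres, see \cite{BeKl92,RuSu12}. It is also
classical that estimates with power weights follow from estimates on balls with
the right dependence on the radius, see \cite{AgHo76,PeVe99}. We use both of
these ideas.

\subsection{Statement of main results}
Let $\X=G/K$ be a symmetric space of rank $\ell\ge1$, dimension $n\ge2$, and
pseudo-dimension $\nu\ge3$, and put
\begin{align*}
    d\,=\,\min\{n,\nu\}.
\end{align*}
Let $D=(-\Delta-|\rho|^2)^{1/2}$, where $\Delta$ is the Laplace-Beltrami operator
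and $[|\rho|^2,\infty)$ is the $L^2$ spectrum of $-\Delta$. The function
$u(t,x)=e^{itD_x^2}u_0(x)$ solves
\begin{align}\label{S1 Schrodinger}
    (i\partial_t+D_x^2)\,u(t,x)\,=\,0,\qquad u(0,x)\,=\,u_0(x).
\end{align}

\begin{theorem}[Kato-type smoothing property]\label{main smoothing}
Suppose that $1-\frac d2<\alpha<\frac12$. Then, for every $u_0\in L^2(\X)$, the
solution to \eqref{S1 Schrodinger} satisfies
\begin{align}\label{S1 smoothing}
    \||x|^{\alpha-1}\,D_x^{\alpha}\,u\|_{L^2(\R_t\times\X)}\,
    \lesssim\,\|u_0\|_{L^2(\X)}.
\end{align}
\end{theorem}

For $n\ge3$, this is exactly \cite[Theorem 1.1]{KRZ23}. For $n=2$, that is, on
the hyperbolic plane $\mathbb{H}^2$, the range stated there is
$-\frac12<\alpha<\frac12$, whereas Theorem \ref{main smoothing} gives
$0<\alpha<\frac12$. The estimate is false for the remaining exponents, because
the weight is not locally square integrable.

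\begin{proposition}\label{main failure}
If $\alpha\le1-\frac n2$, then the left-hand side of \eqref{S1 smoothing} is
infinite for some $u_0\in L^2(\X)$ in the domain of $D^\alpha$.
\end{proposition}

\begin{remark}
In particular, $|x|^{-1}$ is not $D^2$-smooth on $\mathbb{H}^2$. More generally,
the range $1-\frac\nu2<\alpha<\frac12$ conjectured in \cite[Remark 1.7]{KRZ23} is
too large whenever $n<\nu$. The singularity at the origin is the only obstacle:
we shall see that
\begin{align}\label{S1 substitute}
    \|\langle x\rangle^{\alpha-1}\,D_x^{\alpha}\,u\|_{L^2(\R_t\times\X)}\,
    \lesssim\,\|u_0\|_{L^2(\X)},
    \qquad 1-\tfrac\nu2<\alpha<\tfrac12.
\end{align}
On $\mathbb{H}^2$, this covers all $-\frac12<\alpha<\frac12$.
\end{remark}

Denote by $E_f(r)=\frac{\mathrm{d}}{\mathrm{d}r}
\|\mathbf{1}_{[0,r]}(D)f\|_{L^2(\X)}^2$ the spectral density of $f$. It is the
squared norm of the Helgason-Fourier transform of $f$ on the sphere of radius
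$r$, see \eqref{S2 Plancherel}. We obtain Theorem \ref{main smoothing} by
integrating the following estimate with respect to $R$.

\begin{theorem}[Restriction estimate]\label{main restriction}
Let $R>0$ and let $f\in\mathcal{C}_c^\infty(\X)$ be supported in the ball
$\{|x|<R\}$. Then
\begin{align}\label{S1 restriction}
    E_f(r)\,\lesssim\,R\,\min\{1,Rr\}^{d-1}\,\|f\|_{L^2(\X)}^2
    \qquad\forall\,r>0.
\end{align}
When $R\ge1$, the same holds with $\nu$ in place of $d$.
\end{theorem}

\begin{remark}
The closest earlier argument goes back to Anker \cite{Ank91} and was developed by
Kaizuka \cite{Kai16,Kai18}; see \cite{BIO19,BoKo25} for vector bundles. From it
we take the idea of reducing a restriction estimate to a Euclidean weighted
inequality, by means of the support property \eqref{S2 support} and the
Plancherel formula. In the notation of Section \ref{Section 2}, it yields
\begin{align*}
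    |\mathbf{c}(\lambda)|^{-2}\,\|\F f(\lambda,\cdot)\|_{L^2(B)}^2\,
    \lesssim\,R^{\ell}\,\|f\|_{L^2(\X)}^2
\end{align*}
for regular $\lambda$ and $R>1$. In rank one, this contains
\eqref{S1 restriction} for $R>1$ and $Rr\ge1$. Homogeneous weights call for the
factor $R$ in every rank, for arbitrarily small balls, and for the gain
$(Rr)^{d-1}$.
\end{remark}

The same computation applies to equations of any order $m>0$. It gives the next
result, which is \cite[Theorem 1.8]{KRZ23} with the range of Type (I) corrected
on $\mathbb{H}^2$. Types (II) and (III) are due in part to \cite{Kai14}.

\begin{theorem}\label{main order}
Let $m>0$ and let $T$ be one of the operators in Table \ref{S1 table}. Then
\begin{align*}
    \|T\,e^{itD_x^m}u_0\|_{L^2(\R_t\times\X)}\,\lesssim\,\|u_0\|_{L^2(\X)}.
\end{align*}
\end{theorem}

\begin{table}[ht]
\setlength{\tabcolsep}{16pt}
\renewcommand{\arraystretch}{1.7}
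\begin{tabular}{|c|c|c|}
\hline
Type & $T$ & Condition\\
\hline
(I) & $|x|^{\alpha-\frac m2}D^{\alpha}$ & $\frac{m-d}{2}<\alpha<\frac{m-1}{2}$\\
\hline
(II) & $\langle x\rangle^{-s}D^{\frac{m-1}{2}}$ & $s>\frac12$\\
\hline
(III) & $\langle x\rangle^{-s}\langle D\rangle^{\frac{m-1}{2}}$
      & $s\ge\frac m2$ and $1<m<\nu$\\
\hline
\end{tabular}
\vspace{8pt}
\caption{Three families of $D^m$-smooth operators on $\X$.}
\label{S1 table}
\end{table}

\subsection{Layout}
Section \ref{Section 2} states the three classical facts on which the paper
rests. Section \ref{Section 3} contains the proofs of Theorem
\ref{main restriction}, Theorem \ref{main smoothing}, and Proposition
\ref{main failure}. Section \ref{Section 4}, which is not needed for these
results, gives Theorem \ref{main order} and estimate \eqref{S1 substitute}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{Section 2}
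%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We quote from \cite{Hel94,Hel00} the inequality \eqref{S2 support}, the
Plancherel theorem, and the size \eqref{S2 c-function} of the Plancherel density.

\subsection{Non-compact symmetric spaces}
We write $\X=G/K$, with $G$ a connected non-compact semisimple Lie group of
finite center and $K$ a maximal compact subgroup. Fix an Iwasawa decomposition
$G=N(\exp\fa)K$ and denote by $A(g)\in\fa$ the middle component of $g$. The
Euclidean space $\fa$ has dimension $\ell$ and is identified with its dual. Let
$\Sigma^+$ be the set of positive roots, $m_\beta$ their multiplicities, and
$\rho=\frac12\sum_{\beta\in\Sigma^+}m_\beta\,\beta$. For $\beta$ in the set
$\Sigma_r^+$ of reduced (indivisible) positive roots, put
$n_\beta=m_\beta+m_{2\beta}\ge1$. Then
\begin{align*}
    n\,=\,\ell+\sum_{\beta\in\Sigma_r^+}n_\beta
    \qquad\textnormal{and}\qquad
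    \nu\,=\,\ell+2\,|\Sigma_r^+|.
\end{align*}

Let $M$ be the centralizer of $\fa$ in $K$, and equip $B=K/M$ with its invariant
probability measure $\diff b$. For $x=gK$ and $b=kM$, set $A(x,b)=A(k^{-1}g)$.
The Iwasawa projection does not increase the distance to the origin
\cite[p.~476]{Hel00}:
\begin{align}\label{S2 support}
    |A(x,b)|\,\le\,|x|\qquad\forall\,x\in\X,\ \forall\,b\in B.
\end{align}

\subsection{Harmonic analysis on symmetric spaces}
\subsubsection{Helgason-Fourier transform}
For $f\in\mathcal{C}_c^\infty(\X)$, let
\begin{align*}
    \F f(\lambda,b)\,=\,\int_{\X}\diff x\,
    e^{\langle-i\lambda+\rho,\,A(x,b)\rangle}\,f(x),
    \qquad\lambda\in\fa,\ b\in B.
\end{align*}
By the Plancherel theorem \cite[Ch.~III, \S1]{Hel94}, with $\diff\lambda$
suitably normalized, $\F$ extends to an isometry from $L^2(\X)$ into
$L^2(\fa\times B,|\mathbf{c}(\lambda)|^{-2}\diff\lambda\diff b)$, and it turns
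$D$ into multiplication by $|\lambda|$. We use polar coordinates
$\lambda=r\omega$, $\diff\lambda=r^{\ell-1}\diff r\diff\omega$, and consider on
$\Omega=\mathbb{S}^{\ell-1}\times B$ the measures
\begin{align*}
    \diff\mu_r\,=\,r^{\ell-1}\,|\mathbf{c}(r\omega)|^{-2}\diff\omega\diff b,
    \qquad r>0.
\end{align*}
In rank one, the sphere consists of two points. We have
\begin{align}\label{S2 Plancherel}
    E_f(r)\,=\,\int_{\Omega}\diff\mu_r\,|\F f(r\omega,b)|^2
    \qquad\textnormal{and}\qquad
    \int_0^\infty\diff r\,E_f(r)\,=\,\|f\|_{L^2(\X)}^2.
\end{align}

\subsubsection{Plancherel density}
The Gindikin-Karpelevi\v{c} formula \cite[Ch.~IV, Theorem 6.14]{Hel00} and
Stirling's formula give the standard estimate
\begin{align}\label{S2 c-function}
    |\mathbf{c}(\lambda)|^{-2}\,\asymp\,P(\lambda)\,:=\,
    \prod_{\beta\in\Sigma_r^+}\langle\beta,\lambda\rangle^2\,
    (1+|\langle\beta,\lambda\rangle|)^{n_\beta-2}
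    \qquad\forall\,\lambda\in\fa.
\end{align}
We discard the null set of directions $\omega$ orthogonal to some root, and
define on $\R$ the even weights $w_\omega(\xi)=|\xi|^{\ell-1}P(\xi\omega)$. Thus
$\diff\mu_r\asymp w_\omega(r)\diff\omega\diff b$. For $\xi>0$,
\begin{align*}
    \frac{\xi\,w_\omega'(\xi)}{w_\omega(\xi)}\,
    =\,\ell-1+\sum_{\beta\in\Sigma_r^+}
    \frac{2+n_\beta\,\xi\,|\langle\beta,\omega\rangle|}
         {1+\xi\,|\langle\beta,\omega\rangle|}\,\in\,[0,2n],
\end{align*}
since each fraction is at most $2n_\beta$. Hence $w_\omega$ is nondecreasing on
$[0,\infty)$ and
\begin{align}\label{S2 doubling}
    w_\omega(\theta\xi)\,\le\,\theta^{2n}\,w_\omega(\xi)
    \qquad\forall\,\theta\ge1,\ \forall\,\xi\in\R.
\end{align}
Moreover, the definition of $P$ shows that, uniformly in $\omega$,
\begin{align}\label{S2 size}
    \begin{cases}
    w_\omega(\xi)\,\asymp\,\xi^{\nu-1}
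        \prod_{\beta\in\Sigma_r^+}\langle\beta,\omega\rangle^2
        &\quad\textnormal{if }0<\xi\le2,\\[5pt]
    w_\omega(\xi)\,\lesssim\,\xi^{n-1}
        &\quad\textnormal{if }\xi\ge1.
    \end{cases}
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kato-type smoothing property}\label{Section 3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We first prove the restriction estimate, then integrate it to obtain the
smoothing property.

\subsection{Restriction estimate}
Theorem \ref{main restriction} comes from the following lemma, applied on each
line through the origin of $\fa$.

\begin{lemma}[Weighted Nikolskii inequality]\label{S3 lemma}
Let $q\ge1$ be an integer. Let $w\ge0$ be an even function on $\R$, nondecreasing
on $[0,\infty)$, such that $w(\theta\xi)\le\theta^{2q}w(\xi)$ for all
$\theta\ge1$ and $\xi\in\R$. Let $F(\xi)=\int\diff\eta(h)\,e^{-i\xi h}$, where
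$\eta$ is a finite complex measure on $[-R,R]$. Then
\begin{align*}
    w(r+\tfrac1R)\,|F(r)|^2\,\le\,C_q\,R\int_{\R}\diff\xi\,w(\xi)\,|F(\xi)|^2
    \qquad\forall\,r\ge0,
\end{align*}
where $C_q$ depends only on $q$.
\end{lemma}

\begin{remark}
Inequalities of this kind are familiar in approximation theory, see \cite{MaTo00}
for polynomials and doubling weights, and we claim no novelty for the statement.
The point of the proof is to reproduce $F$ by a kernel which vanishes to high
order at the origin, where $w$ may vanish.
\end{remark}

\begin{proof}
Replacing $F$, $w$, and $r$ by $F(\cdot/R)$, $w(\cdot/R)$, and $Rr$, we may
assume that $R=1$. Fix a Schwartz function $\psi$ such that
$\chi(h)=\int_{\R}\diff\xi\,\psi(\xi)\,e^{i\xi h}$ equals $1$ for $|h|\le1$ and
$0$ for $|h|\ge2$. For an integer $j\ge0$, the integral
\begin{align*}
    \int_{\R}\diff\xi\,\psi(r-\xi)\,e^{3ij\xi}\,F(\xi)\,
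    =\,\int_{[-1,1]}\diff\eta(h)\,e^{ir(3j-h)}\,\chi(h-3j)
\end{align*}
equals $F(r)$ if $j=0$ and vanishes otherwise. By the binomial formula,
\begin{align}\label{S3 reproducing}
    F(r)\,=\,\int_{\R}\diff\xi\,\psi(r-\xi)\,(1-e^{3i\xi})^q\,F(\xi).
\end{align}
Given $\xi\ne0$, put $\theta=(2+|r-\xi|)/\min\{1,|\xi|\}\ge1$. Then
\begin{align*}
    \theta\,|\xi|\,=\,(2+|r-\xi|)\max\{1,|\xi|\}\,
    \ge\,1+|\xi|+|r-\xi|\,\ge\,r+1,
\end{align*}
so that $w(r+1)\le\theta^{2q}w(\xi)$. Since $|1-e^{3i\xi}|\le3\min\{1,|\xi|\}$,
it follows that
\begin{align*}
    w(r+1)^{1/2}\,|1-e^{3i\xi}|^{q}\,\le\,3^q\,(2+|r-\xi|)^{q}\,w(\xi)^{1/2}.
\end{align*}
We insert this bound into \eqref{S3 reproducing} and apply the Cauchy-Schwarz
inequality. This proves the lemma with
$C_q=9^q\int_{\R}\diff\xi\,(2+|\xi|)^{2q}\,|\psi(\xi)|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main restriction}]
Fix $(\omega,b)\in\Omega$. The function $F(\xi)=\F f(\xi\omega,b)$ is the Fourier
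transform of the image of the measure $e^{\langle\rho,A(x,b)\rangle}f(x)\diff x$
under the map $x\mapsto\langle\omega,A(x,b)\rangle$. By \eqref{S2 support}, this
image is supported in $[-R,R]$. In view of \eqref{S2 doubling}, Lemma
\ref{S3 lemma} applies with $q=n$ and gives
\begin{align*}
    w_\omega(r)\,|\F f(r\omega,b)|^2\,
    \lesssim\,R\,\frac{w_\omega(r)}{w_\omega(r+1/R)}
    \int_{\R}\diff\xi\,w_\omega(\xi)\,|\F f(\xi\omega,b)|^2.
\end{align*}
Integrate with respect to $\diff\omega\diff b$. The lines $\R\omega$ cover $\fa$
twice, so \eqref{S2 Plancherel} and \eqref{S2 c-function} yield
\begin{align}\label{S3 ratio}
    E_f(r)\,\lesssim\,R\,
    \Big\lbrace\sup_{\omega}\frac{w_\omega(r)}{w_\omega(r+1/R)}\Big\rbrace\,
    \|f\|_{L^2(\X)}^2.
\end{align}

\noindent\textbf{Case (i): $Rr\ge1$.}
The supremum in \eqref{S3 ratio} is at most $1$, by monotonicity.

\smallskip
\noindent\textbf{Case (ii): $Rr<1$ and $R\ge1$.}
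Here $r+1/R\le2$. By \eqref{S2 size}, the supremum is
$\lesssim(Rr)^{\nu-1}\le(Rr)^{d-1}$. Together with Case (i), this also proves the
last assertion of the theorem.

\smallskip
\noindent\textbf{Case (iii): $Rr<1$ and $R<1$.}
The ball has volume $\asymp R^n$, and a direct bound suffices. By
\eqref{S2 support}, we have
$|\F f|\le e^{|\rho|}\|f\|_{L^1(\X)}\lesssim R^{n/2}\|f\|_{L^2(\X)}$. Then
\eqref{S2 size} gives
\begin{align*}
    E_f(r)\,\lesssim\,\|f\|_{L^2(\X)}^2\times
    \begin{cases}
        R^n\,r^{\nu-1}&\quad\textnormal{if }r\le1,\\[3pt]
        R\,(Rr)^{n-1}&\quad\textnormal{if }1\le r<1/R.
    \end{cases}
\end{align*}
Both factors are at most $R^d\,r^{d-1}$, since $d\le n$ and $d\le\nu$.
\end{proof}

\subsection{Smoothing property}
Let $\mathcal{V}$ be the union, over $0<\varepsilon<1$, of the ranges of the
projections $\mathbf{1}_{[\varepsilon,1/\varepsilon]}(D)$. It is dense in
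$L^2(\X)$ by \eqref{S2 Plancherel}, and it is enough to consider
$u_0\in\mathcal{V}$. Indeed, for $\alpha>-\frac\nu2$, the operator $D^\alpha$
maps $\mathcal{C}_c^\infty(\X)$ into $L^2(\X)$: at low frequencies, use
\eqref{S2 size} and the boundedness of $\F f$. Hence $D_x^\alpha u$ is a
distribution depending continuously on $u_0\in L^2(\X)$, and the estimates pass
to the limit.

For $u_0\in\mathcal{V}$ and almost every $r>0$, define
\begin{align*}
    U(r,x)\,=\,\int_{\Omega}\diff\mu_r\,
    e^{\langle ir\omega+\rho,\,A(x,b)\rangle}\,\F u_0(r\omega,b),
    \qquad x\in\X.
\end{align*}
Since $|U(r,x)|^2\le e^{2|\rho||x|}\mu_r(\Omega)E_{u_0}(r)$, the function
$U(\cdot,x)$ is square integrable and compactly supported in $(0,\infty)$. By
Fubini's theorem,
\begin{align}\label{S3 duality}
    \int_{\X}\diff x\,U(r,x)\,\overline{f(x)}\,
    =\,\int_{\Omega}\diff\mu_r\,\F u_0(r\omega,b)\,\overline{\F f(r\omega,b)}
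    \qquad\forall\,f\in\mathcal{C}_c^\infty(\X).
\end{align}
Multiply \eqref{S3 duality} by a continuous function $\tau$ on $(0,\infty)$ and
integrate in $r$. The Plancherel theorem gives the inversion formula
\begin{align}\label{S3 inversion}
    \tau(D)\,u_0(x)\,=\,\int_0^\infty\diff r\,\tau(r)\,U(r,x).
\end{align}

\begin{proof}[Proof of Theorem \ref{main smoothing}]
The right-hand side of \eqref{S3 duality} is at most
$E_{u_0}(r)^{1/2}E_f(r)^{1/2}$ in modulus. By Theorem \ref{main restriction} and
duality,
\begin{align}\label{S3 ball}
    \int_{|x|<R}\diff x\,|U(r,x)|^2\,
    \lesssim\,R\,\min\{1,Rr\}^{d-1}\,E_{u_0}(r)\qquad\forall\,R>0.
\end{align}
Let $\frac12<s<\frac d2$. Writing
$|x|^{-2s}=2s\int_{|x|}^\infty\diff R\,R^{-2s-1}$, we obtain
\begin{align}\label{S3 homogeneous}
    \int_{\X}\diff x\,|x|^{-2s}\,|U(r,x)|^2\,
    &\lesssim\,E_{u_0}(r)\int_0^\infty\diff R\,R^{-2s}\,\min\{1,Rr\}^{d-1}
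    \notag\\[5pt]
    &=\,\Big(\frac1{d-2s}+\frac1{2s-1}\Big)\,r^{2s-1}\,E_{u_0}(r).
\end{align}
Now apply \eqref{S3 inversion} with $\tau(r)=r^\alpha e^{itr^2}$. Taking $r^2$ as
a new variable and using the Plancherel formula in $t$, we get
\begin{align*}
    \int_{\R}\diff t\,|D_x^\alpha u(t,x)|^2\,
    =\,\pi\int_0^\infty\diff r\,r^{2\alpha-1}\,|U(r,x)|^2
    \qquad\forall\,x\in\X.
\end{align*}
The assumption on $\alpha$ says precisely that $s=1-\alpha$ lies in
$(\frac12,\frac d2)$. For this $s$, we have $r^{2\alpha-1}r^{2s-1}=1$, and
therefore
\begin{align*}
    \||x|^{\alpha-1}\,D_x^\alpha\,u\|_{L^2(\R_t\times\X)}^2\,
    \lesssim\,\int_0^\infty\diff r\,E_{u_0}(r)\,=\,\|u_0\|_{L^2(\X)}^2
\end{align*}
by \eqref{S3 homogeneous} and \eqref{S2 Plancherel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main failure}]
Take any nonzero $u_0\in\mathcal{V}$. By \eqref{S3 inversion} and dominated
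convergence, $D_x^\alpha u$ is continuous on $\R\times\X$. Since $D^\alpha$ is
injective on $\mathcal{V}$, the function $D^\alpha u_0$ is nonzero at some point.
The action of $G$ is transitive and commutes with $D$, so after translating $u_0$
we may assume that this point is the origin. Then there is $\delta>0$ such that
$|D_x^\alpha u(t,x)|\ge\delta$ for $|t|<\delta$ and $|x|<\delta$. Hence
\begin{align*}
    \||x|^{\alpha-1}\,D_x^\alpha\,u\|_{L^2(\R_t\times\X)}^2\,
    \ge\,2\delta^3\int_{|x|<\delta}\diff x\,|x|^{2\alpha-2},
\end{align*}
and the last integral diverges when $2\alpha-2\le-n$.
\end{proof}

\begin{remark}
The discrepancy on $\mathbb{H}^2$ can be traced to \cite[Lemma 2.1]{KRZ23}. Let
$g(\cdot,b)$ be the inverse Euclidean Fourier transform of
$|\mathbf{c}|^{-1}\F f(\cdot,b)$. That lemma asserts that
$\||H|^\sigma g\|_{L^2(\fa\times B)}\lesssim\||x|^\sigma f\|_{L^2(\X)}$ for all
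$\sigma\ge0$. Take $\X=\mathbb{H}^2$ and $1<\sigma<\frac32$. Since
$|\mathbf{c}(0)|^{-1}=0$ and $(e^{\pm iH}-1)|H|^{-\sigma}\in L^2(\R)$, the
Cauchy-Schwarz inequality would give
$E_f(1)\lesssim\||x|^\sigma f\|_{L^2(\X)}^2$. If $f$ is a standard bump of
integral $1$ and radius $\varepsilon\to0$ at the origin, the left-hand side tends
to $\mu_1(\Omega)>0$, while the right-hand side is
$\mathrm{O}(\varepsilon^{2\sigma-2})$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General orders and inhomogeneous weights}\label{Section 4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Inhomogeneous weights involve only the radii $R\ge1$, because
$\langle x\rangle^{-2s}\le2s\int_{\max\{1,|x|\}}^\infty\diff R\,R^{-2s-1}$. For
these radii, \eqref{S3 ball} holds with $\nu$ in place of $d$. Thus, for
$u_0\in\mathcal{V}$ and $\frac12<s<\frac\nu2$,
\begin{align}\label{S4 inhomogeneous}
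    \int_{\X}\diff x\,\langle x\rangle^{-2s}\,|U(r,x)|^2\,
    &\lesssim\,E_{u_0}(r)\int_1^\infty\diff R\,R^{-2s}\,\min\{1,Rr\}^{\nu-1}
    \notag\\[5pt]
    &\lesssim\,\min\{1,r\}^{2s-1}\,E_{u_0}(r).
\end{align}
Using \eqref{S4 inhomogeneous} instead of \eqref{S3 homogeneous} in the proof of
Theorem \ref{main smoothing}, we obtain \eqref{S1 substitute}.

\begin{proof}[Proof of Theorem \ref{main order}]
By \eqref{S3 inversion} and the Plancherel formula in $t$,
\begin{align*}
    \int_{\R}\diff t\,|\tau(D_x)\,e^{itD_x^m}u_0(x)|^2\,
    =\,\frac{2\pi}{m}\int_0^\infty\diff r\,r^{1-m}\,|\tau(r)|^2\,|U(r,x)|^2.
\end{align*}
This is the identity behind the comparison principles of \cite{RuSu12} and
\cite[Section 4]{KRZ23}. We multiply it by the square of the spatial weight and
integrate over $\X$. It suffices to check that the resulting integrand in $r$ is
$\lesssim E_{u_0}(r)$.

For Type (I), apply \eqref{S3 homogeneous} with $s=\frac m2-\alpha$ and note that
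$r^{1-m}\,r^{2\alpha}\,r^{2s-1}=1$. In the other two types, decreasing $s$ only
strengthens the estimate. For Type (II), we may therefore assume that
$s<\frac\nu2$, and we apply \eqref{S4 inhomogeneous} together with
$r^{1-m}|\tau(r)|^2=1$. For Type (III), we may assume that $s=\frac m2$, and we
apply \eqref{S4 inhomogeneous} together with
$r^{1-m}\langle r\rangle^{m-1}\min\{1,r\}^{m-1}\asymp1$.
\end{proof}

\end{document}
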